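\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\refl}{\operatorname{refl}}
\newcommand{\vmin}{v_{\min}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sd}{\mathsf d}

\title[A path formula on minuscule posets]{A Path Formula for Birational Rowmotion\\ on Minuscule Posets}
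\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birational rowmotion is a dynamical system on the labelings of a finite poset. For a
product of two chains, Musiker and Roby wrote each of its iterates as a ratio of two
generating functions for non-intersecting lattice paths. They asked for similar formulas on
other posets, including the minuscule posets and several triangles.

We give one formula, with a type-independent proof, for all iterates on all minuscule
posets, with labels in any ring, commutative or not. In the commutative case it is a ratio
of two path determinants, and we prove that these have nonnegative coefficients in every
type, including $E_6$ and $E_7$. We also obtain a lattice path formula for the root posets
of type $A$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Rowmotion} is a permutation of the order ideals of a finite poset. Cameron and
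Fon-Der-Flaass~\cite{CF} factored it into local involutions called \emph{toggles}. Einstein
and Propp~\cite{EP} lifted the toggles to rational maps, and so obtained \emph{birational
rowmotion} $\rho_B$. For many posets $\rho_B$ has infinite order. Among the exceptions are
the \emph{minuscule posets}: rectangles, shifted staircases, double-tailed diamonds, and two
posets of types $E_6$ and $E_7$. On these, ordinary rowmotion has order equal to the Coxeter
number~\cite{RS}. Grinberg and Roby~\cite{GR15} proved periodicity of $\rho_B$ for
rectangles and several triangles. Okada~\cite{Ok} established periodicity and an antipodal
reciprocity for all minuscule posets, working case by case and using a computer in the
exceptional types.

A finer problem is to describe the intermediate iterates. For rectangles this was solved by
Musiker and Roby~\cite{MR}, whose main theorem expresses them through families of
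non-intersecting lattice paths (NILPs). Johnson and Liu~\cite{JL22} simplified its statement
and proof using the octahedron recurrence. Musiker and Roby~\cite[\S4]{MR} asked for
analogues on minuscule posets, root posets, and the triangles cut from a square. Shifted
staircases can be reached by folding a square as in~\cite{GR15}, but we know of no published
formula that covers all minuscule posets. (Further work using explicit formulas is announced
in~\cite{Ok}; we have not seen it.) In another direction, Grinberg and Roby~\cite{GR23}
extended periodicity on rectangles to noncommutative rings, and reported that the approach
through the lattice path formula had resisted this generalization.

In this paper we extend the Musiker--Roby formula in both directions at once. On any
minuscule poset and over any ring, an iterate of $\rho_B$ is an explicit matrix coefficient
of the inverse of a path matrix (Theorem~\ref{thm:main}). Over noncommutative rings this is
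new already for rectangles (Corollary~\ref{cor:rect}). In the commutative case it reads
\[
\rho_B^{k+1}(v)=\frac{\varphi_k(\tau^kv)}{\varphi_{k+1}(\tau^kv)}\qquad(0\le k\le\rk v),
\]
where $\tau$ shifts down by two ranks. Outside type $A$ the polynomials $\varphi_k$ are
defined as signed sums over NILPs, so it is not evident that their coefficients are
nonnegative. We prove that they always are (Theorem~\ref{thm:pos}). The same method gives a
formula for the triangle obtained by cutting a square horizontally, in terms of pairs of NILP
families with complementary endpoints (Theorem~\ref{thm:triangle}).

Our proof uses neither Pl\"ucker relations nor bijections. We show that the toggle relations
are the mesh relations in a certain representation of the repetition quiver of the Dynkin
diagram, and we then identify this representation. The construction was suggested by work of
Garver, Patrias, and Thomas~\cite{GPT}, who related piecewise-linear toggles to reflection
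functors through Jordan forms of nilpotent endomorphisms.

Section~\ref{sec:defs} contains the definitions, the main results, an example, and the
applications. The longer proofs are collected in Section~\ref{sec:proofs}.
Section~\ref{sec:future} discusses related work and the cases that we do not settle.

\section{Definitions and main result}\label{sec:defs}

\subsection{Definition of birational rowmotion}

Let $\KK$ be a ring with $1$, not necessarily commutative. For a finite poset $P$, let
$\widehat P$ be $P$ with a new minimum $\hat0$ and a new maximum $\hat1$.

\begin{defn}[\cite{EP,GR23}]
The \textbf{toggle} at $v\in P$ changes a labeling $f:\widehat P\to\KK$ by replacing $f(v)$
with
\[
\Big(\sum_{u\lessdot v}f(u)\Big)\,f(v)^{-1}\Big(\sum_{w\gtrdot v}f(w)^{-1}\Big)^{-1},
\]
where covers are taken in $\widehat P$. \textbf{Birational rowmotion} $\rho_B$ toggles each
element of $P$ once, from top to bottom. We call $f$ \textbf{regular} if, for all $k\ge0$,
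the labeling $\rho_B^kf$ is defined and has invertible labels. We abbreviate
$(\rho_B^kf)(v)$ to $\rho_B^k(v)$.
\end{defn}

Positive real labelings are regular. So is the labeling by indeterminates over any field,
since commutative toggles are birational involutions. A regular labeling satisfies
\begin{equation}\label{eq:rec}
\rho_B^{k+1}(v)\sum_{w\gtrdot v}\rho_B^{k+1}(w)^{-1}
=\sum_{u\lessdot v}\rho_B^{k}(u)\,\rho_B^k(v)^{-1},
\end{equation}
and both sides are units. Following~\cite{MR}, we use their common value at $k=0$,
\[
A_v:=\sum_{u\lessdot v}f(u)f(v)^{-1},
\]
as a new variable. A \textbf{path in $P$} is a saturated chain
$\delta=(u_0\lessdot\dots\lessdot u_n)$, and its \textbf{weight} is
$\wt(\delta)=A_{u_n}^{-1}\cdots A_{u_0}^{-1}$. By induction,
\begin{equation}\label{eq:transfer}
f(v)f(\hat0)^{-1}=\sum_\delta\wt(\delta),
\end{equation}
summed over the paths from minimal elements of $P$ to $v$. In particular, any positive real
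values of the $A_v$ come from a regular labeling.

\subsection{Minuscule posets}

Let $\Gamma$ be a simply laced Dynkin diagram with Coxeter number $h$ and a minuscule node
$m$, and put $\ell=h-2$. The \textbf{repetition quiver} $\ZZ\Gamma$ has a vertex $i_t$ for
each node $i$ and each integer $t$ with the same parity as the distance from $i$ to $m$. We
call $i$ the \textbf{color} and $t$ the \textbf{rank} of $i_t$. There is an arrow
$i_t\to j_{t+1}$ whenever $i\sim j$ in $\Gamma$. Put $\tau(i_t)=i_{t-2}$ and
$\refl_t(i_s)=i_{2t-s}$. Paths are always read upward and concatenated from left to right.

The minuscule poset $P$ of $(\Gamma,m)$ is graded, and is colored by the nodes of $\Gamma$;
see \cite{Pr} or \cite[\S3]{Ok}. Every minuscule poset arises from a simply laced diagram.
Color and rank identify $P$ with a subset of $\ZZ\Gamma$ whose covering relations are the
arrows between its elements. It has a minimum $\vmin=m_0$ and a maximum $\vmax$ of rank
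$\ell$. We write $P_t$ for its set of elements of rank $t$. The elements of one color form a
\textbf{file}. The property of $P$ that we need is
\begin{equation}\label{eq:balance}
\#\big(\{i_{t-1},i_{t+1}\}\cap P\big)=\#\{j\sim i: j_t\in P\}\qquad(0\le t\le\ell).
\end{equation}
To see this, recall from~\cite{Pr} that the weights of the minuscule representation
correspond to order ideals $I$, by subtracting from the highest weight one simple root for
each element of $I$. The pairing of this weight with the $i$th simple coroot is $1$, $-1$, or
$0$, according to whether an element of color $i$ can be added to $I$, removed from $I$, or
neither. Comparing the ideals of all elements of rank at most $t$ and at most $t-1$
gives~\eqref{eq:balance}.

By~\eqref{eq:balance}, if $v$ and $\tau v$ both lie in $P$, then exactly two elements lie
between them, and these are all the lower covers of $v$ and all the upper covers of $\tau v$.
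We call this configuration a \textbf{diamond}. Fix signs $\eps(u,v)=\pm1$ on the covers of
$P$ whose product around each diamond is $-1$. They can be chosen from the bottom up, since a
diamond is determined by its top. For a path $\delta$ of $\ZZ\Gamma$, let $\eps(\delta)$ be
the product of its signs if it lies in $P$, and $0$ otherwise.

Let $i\mapsto i^*$ be the automorphism of $\Gamma$ induced by minus the longest element of
the Weyl group. For $v=i_r$ put $v^*=(i^*)_{\ell-r}$. On a rectangle, $v\mapsto v^*$ is the
antipodal map.

\subsection{Our main result: a path formula for minuscule posets}

Call a pair $(v,k)$ \textbf{admissible} if $v\in P$ and $0\le k\le\rk v$.

\begin{defn}\label{def:main}
Fix a vertex $a$ of $\ZZ\Gamma$, which need not lie in $P$.

1) Let $\HH(a,u)$ be the abelian group generated by the paths from $a$ to $u$ in
$\ZZ\Gamma$, modulo the \textbf{mesh relations}. These say that the sum of all two-step paths
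from $\tau b$ to $b$ is zero for every vertex $b$, and stays zero when paths are attached at
either end. For $u\in P$ the group $\HH(a,u)$ is free, and we denote its rank by $m_a(u)$. Put
$H_a^t=\bigoplus_{u\in P_t}\HH(a,u)$.

2) For $t\le t'$, the \textbf{path matrix} is the map of right $\KK$-modules
\[
W_a^{t,t'}:H_a^t\otimes\KK\to H_a^{t'}\otimes\KK,\qquad
\gamma\otimes c\mapsto\sum_\delta\eps(\delta)\,\gamma\delta\otimes\wt(\delta)\,c,
\]
where $\delta$ runs over the paths in $P$ from the end of $\gamma$ to rank $t'$.

3) Let $j\ge0$ be such that $t=\rk a+j-1$ is at most $t'=\ell-j+1$. For commuting variables
$A_u$, define
\[
\varphi_j(a)=\pm\det W_a^{t,t'}\prod_{u\in P,\ t\le\rk u\le t'}A_u^{m_a(u)}.
\]
The determinant is taken in $\ZZ$-bases, an empty determinant is $1$, and the sign is chosen
to make the value positive when all $A_u=1$.

4) Suppose that $a=\tau^kv$, where $(v,k)$ is admissible and $\rk v=r$. For each $u\in P$
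choose a path $\delta_u$ in $P$ from $u$ to $\vmax$. Define $\pi:H_a^{r-k}\to\ZZ$ and
$\kappa\in H_a^{\ell-k}$ by
\[
\pi(\gamma)=\eps(\refl_{r-k}\gamma),\qquad
\kappa=(-1)^{k(\ell-r)}\eps(\delta_v)\sum_{u\in P_{\ell-k}}
\eps(\delta_u)\,(\tau^k\delta_v)(\refl_{\ell-k}\delta_u).
\]
\end{defn}

Section~\ref{sec:proofs} verifies what is implicit here: the groups are free, the matrix in
3) is square and invertible, $\pi$ respects the mesh relations, and $\kappa$ does not depend
on the $\delta_u$.

\begin{theorem}\label{thm:main}
Let $f$ be a regular labeling of a minuscule poset $P$ by elements of any ring $\KK$. Let
$v\in P$ have rank $r$, and let $k\ge0$.

\textbf{(a)} When $k\le r$, put $a=\tau^kv$. The path matrix $W=W_a^{r-k,\,\ell-k}$ is
invertible, and
\[
\rho_B^{k+1}(v)=\pi\big(W^{-1}\kappa\big)\,f(\hat1).
\]
If $\KK$ is commutative, this becomes
\[
\rho_B^{k+1}(v)=\frac{\varphi_k(a)}{\varphi_{k+1}(a)}\,f(\hat1).
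\]

\textbf{(b)} When $k\ge r$, we have
$\rho_B^{k+1}(v)=f(\hat0)\,\rho_B^{k-r}(v^*)^{-1}f(\hat1)$.
\end{theorem}

The substance of the theorem is part (a). Part (b) is reciprocity, proved in~\cite{Ok} for
commuting labels and in~\cite{GR23} for rectangles. We deduce it from the case $k=r$ of (a),
and include it because it reduces every later iterate to (a).

\begin{theorem}\label{thm:pos}
For every minuscule poset, each $\varphi_j(a)$ is a polynomial in the $A_u$ with nonnegative
integer coefficients.
\end{theorem}

\begin{rem}\label{rem:nilp}
Choosing a basis of each $\HH(a,u)$ produces a network with $m_a(u)$ copies of each $u\in P$
and with integer edge weights. By the Lindstr\"om--Gessel--Viennot lemma, $\varphi_j(a)$ is a
sum over the families of NILPs joining all vertices of rank $t$ in this network to all
vertices of rank $t'$. Each family contributes an integer times the product of the
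$A$-variables at the vertices it misses. For a rectangle all these integers are $1$, and we
recover the polynomials of~\cite{MR}. Allowing $a\notin P$ replaces the index shifts used
there.
\end{rem}

\begin{eg}
Let $\Gamma=D_4$, with central node $2$ and $m=1$. Then $P$ consists of $p=1_0$, $q=2_1$,
$x=3_2$, $y=4_2$, $v=2_3$, and $z=1_4$. Let $\eps(y,v)=-1$, let all other signs be $+1$, and
let $f(\hat0)=f(\hat1)=1$. Write $X$ and $Y$ for the two-step paths with colors $2,3,2$ and
$2,4,2$. The path with colors $2,1,2$ equals $-X-Y$. We compute $\rho_B^{k+1}(v)$ without
assuming commutativity.

\noindent$\bullet$ \textbf{When $k=0$}, we have $W=A_z^{-1}A_v^{-1}$ and $\pi=\kappa=1$, so
$\rho_B(v)=A_vA_z$.

\noindent$\bullet$ \textbf{When $k=1$}, we have $a=q$. The source of $W$ has basis $q\to x$,
$q\to y$, and the target has basis $X,Y$. Here
$W=\operatorname{diag}(A_v^{-1}A_x^{-1},-A_v^{-1}A_y^{-1})$, $\pi=(1,-1)$, and $\kappa=X+Y$.
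Hence $\rho_B^2(v)=(A_x+A_y)A_v$.

\noindent$\bullet$ \textbf{When $k=2$}, the vertex $a=2_{-1}$ lies outside $P$. The source
has basis $X,Y$, and the target has basis $X(q\to y)$, $Y(q\to x)$. Here
$W=\operatorname{diag}(A_y^{-1}A_q^{-1},A_x^{-1}A_q^{-1})$, and both $\pi$ and $\kappa$ have
coordinates $(1,-1)$. Hence $\rho_B^3(v)=A_q(A_x+A_y)$.

\noindent$\bullet$ \textbf{When $k=3$}, we get $\rho_B^4(v)=A_pA_q=f(q)^{-1}$, in agreement
with part (b).
\end{eg}

\subsection{Applications of the path formula}

Theorem~\ref{thm:main} recovers periodicity without case analysis or a computer.

\begin{corollary}[\cite{GR15,Ok}]
On a minuscule poset with commuting labels, $\rho_B^h$ is the identity.
\end{corollary}

\begin{proof}
Apply part (b) to $(v,\ell+1)$ and then to $(v^*,\ell-r)$.
\end{proof}

For $P=[0,n]\times[0,n']$ we have $\tau^k(i,j)=(i-k,j-k)$. To $a=(a_1,a_2)$ attach the
rectangle
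\[
R_a=P\cap\big([a_1,a_2+n]\times[a_2,a_1+n']\big).
\]

\begin{corollary}\label{cor:rect}
Let $f$ be a regular labeling of $[0,n]\times[0,n']$ over any ring, let $0\le k\le i+j$, and
let $a=(i-k,j-k)$. List the elements of $R_a$ of rank $i+j-k$, and those of rank $n+n'-k$,
from left to right. Let $M_{pq}$ be the total weight of the lattice paths from the $q$th
element of the first list to the $p$th element of the second. Then $M$ is an invertible
square matrix, and
\[
\rho_B^{k+1}(i,j)=\sum_{p,q}(-1)^{p+q}(M^{-1})_{pq}\,f(\hat1).
\]
\end{corollary}

Our last application concerns the triangle $\nabla=\{(i,j)\in[0,n]^2:i+j<n\}$, the dual of
the root poset of type $A_n$. We use generic commuting labels in characteristic zero, with
$f(\hat0)=f(\hat1)=1$. For $a=(i-k,j-k)$, form $R_a$ inside the square $[0,n]^2$. Let $t_0$
be the rank of its minimum, and let $Q$ be its set of elements of rank $n$.

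For $I\subseteq Q$ with $|I|=d$, consider the families of $d$ NILPs from the $d$ elements of
$R_a$ of rank $t_0+d-1$ to $I$. Weight a family by the product of $A_u$ over the elements
$u\in R_a\cap\nabla$ of rank at least $t_0+d-1$ that it misses. Let $\psi(I)$ be the sum of
these weights, and put
\[
\Psi_d=\sum_{I\subseteq Q,\ |I|=d}\psi(I)\,\psi(Q\setminus I).
\]

\begin{theorem}\label{thm:triangle}
Let $(i,j)\in\nabla$ and $0\le k\le i+j$, and put $d=i+j-k-t_0$. Then birational rowmotion on
$\nabla$ satisfies
\[
\rho_B^{k+1}(i,j)=\frac{2\,\Psi_d}{\Psi_{d+1}}.
\]
\end{theorem}

This accounts for all iterates on $\nabla$. Indeed, for $0\le k<n-i-j$ the value
$\rho_B^{-k}(i,j)$ is computed without toggling a maximal element, so it is the same as in
the square. We therefore know $n+1$ consecutive iterates at each element, and
$\rho_B^{n+1}$ is the reflection $(i,j)\mapsto(j,i)$ by~\cite{GR15}. Dualizing the poset and
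inverting the labels turns $\rho_B$ into $\rho_B^{-1}$, so the root poset itself is also
covered.

\section{Proof of main theorems}\label{sec:proofs}

Throughout this section we write $x(v,k)=\rho_B^{k+1}(v)$.

\subsection{Toggles as mesh relations}

For $v\in P$ and $k\ge0$, introduce a symbol $e(v,k)$. We say that it is \textbf{located} at
the vertex $\tau^kv$ and has \textbf{position} $(\rk v-k,\,k)$. Define
\begin{equation}\label{eq:d}
\partial e(v,k)=(-1)^k\sum_{u\lessdot v}\eps(u,v)\,e(u,k)\,x(u,k)x(v,k)^{-1}
+\sum_{w\gtrdot v}\eps(v,w)\,e(w,k+1),
\end{equation}
where $u$ and $w$ run over $P$. The terms of the first sum, the \emph{down steps}, lower the
first coordinate of the position by $1$. The terms of the second, the \emph{up steps}, raise
the second coordinate by $1$.

Let $L^t$ be the free right $\KK$-module on the symbols with position in the \textbf{box}
$[0,t]\times[0,\ell-t]$. The map $\partial$ acts on $L^t$ if we discard terms outside the
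box. Let $L_a^t$ be spanned by the symbols located at $a$. For each arrow $a\to b$, a
component of $\partial$ maps $L_b^t$ to $L_a^t$. For a path $\gamma$ from $a$ to $u$, let
$\partial_\gamma:L_u^t\to L_a^t$ be the composite of these components.

\begin{lemma}\label{lem:exact}
For every vertex $a$, the sequence
\[
L^t_{\tau^{-1}a}\xrightarrow{\ \partial\ }\bigoplus_{a\to b}L^t_b
\xrightarrow{\ \partial\ }L^t_a\longrightarrow0
\]
is a complex. It is exact if $\rk a<t$.
\end{lemma}

\begin{proof}
Let $i$ be the color of $a$, and ignore the box at first. Sort the symbols $e(u,k)$ of the
middle term into \emph{blocks} according to the rank $r$ of $u$. This rank determines $k$, so
all symbols in a block have the same position. The second map sends a block to the span of
those of $e(i_{r+1},k+1)$ and $e(i_{r-1},k)$ whose first argument lies in $P$.
By~\eqref{eq:balance}, it does so by a square matrix of size $1$ or $2$.

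This matrix is invertible. In size $1$ its entry is a unit. In size $2$ the block comes from
the two upper covers $u_1,u_2$ of $i_{r-1}$. After scaling rows and columns by units, the
sign rule for diamonds makes the matrix
\[
\begin{pmatrix}1&-1\\ x(u_1,k)^{-1}&x(u_2,k)^{-1}\end{pmatrix},
\]
and $x(u_1,k)^{-1}+x(u_2,k)^{-1}$ is a unit because $f$ is regular.

Now let $v\in P$ have color $i$, and define $k\in\ZZ$ by $a=\tau^{k+1}v$. Let $g^-(v)$ and
$g^+(v)$ be the preimages of $e(v,k+1)$ in the blocks of ranks $\rk v-1$ and $\rk v+1$,
whenever these blocks exist. As $v$ varies, these vectors form a basis of the middle term.

Apply the second map to each of the two sums in~\eqref{eq:d}. The coefficients of
$e(\tau v,k)$ and $e(\tau^{-1}v,k+2)$ vanish by the sign rule. The coefficients of $e(v,k+1)$
are
\[
(-1)^k\sum_{u\lessdot v}x(u,k)x(v,k)^{-1}\quad\text{and}\quad
(-1)^{k+1}x(v,k+1)\sum_{w\gtrdot v}x(w,k+1)^{-1}.
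\]
By~\eqref{eq:rec}, there is therefore a unit $C$ with
\[
\partial e(v,k)=\big(g^-(v)-g^+(v)\big)C,
\]
where $g^-(v)$ is omitted if $v=\vmin$, and $g^+(v)$ is omitted if $v=\vmax$.

Thus the sequence is a direct sum of complexes indexed by $v$. With $s=\rk v-k$, the summand
for $v$ is spanned by those of $e(v,k)$, $g^-(v)$, $g^+(v)$, $e(v,k+1)$ whose positions
\[
(s,k),\qquad(s-1,k),\qquad(s,k+1),\qquad(s-1,k+1)
\]
lie in the box. If the box contains all four positions, or two adjacent ones, or none, the
summand is exact. Otherwise it contains exactly one, so $s\in\{0,t+1\}$ and
$k\in\{-1,\ell-t\}$. Since $0\le s+k\le\ell$, there are two possibilities. If
$(s,k)=(0,\ell-t)$, only $e(v,k)$ is present, which does not affect exactness. If
$(s,k)=(t+1,-1)$, then $\rk a=t$.
\end{proof}

Let $E:H_a^t\to H_a^{t+1}$ send a path $\gamma$ ending at $u$ to
$\sum_{w\gtrdot u}\eps(u,w)\,\gamma\,(u\to w)$, with $w\in P$. Let $Z$ act on
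$\HH(a,u)\otimes\KK$ by $\gamma\otimes c\mapsto\gamma\otimes A_u^{-1}c$. Then
\[
W_a^{t,t'}=Z(EZ)^{t'-t}.
\]
Let $N:L^t\to L^{t+1}$ send each symbol to itself if it lies in the new box, and to zero
otherwise. The map $N$ commutes with $\partial$, because $\partial$ never raises the first
coordinate of a position and never lowers the second.

\begin{lemma}\label{lem:iso}
The rule $\gamma\otimes c\mapsto\partial_\gamma e(u,0)\,c$, for paths $\gamma$ from $a$ to
$u\in P_t$, defines an isomorphism $H_a^t\otimes\KK\cong L_a^t$. Under it, $EZ$ corresponds
to $N$.
\end{lemma}

\begin{proof}
The rule respects the mesh relations by Lemma~\ref{lem:exact}. Both sides vanish if
$\rk a>t$. If $\rk a=t$, the map is an isomorphism, since the only symbols of $L^t$ located
at rank $t$ are the $e(u,0)$ with $u\in P_t$. If $\rk a<t$, sorting paths by their first step
shows that $H_a^t$ is the cokernel of $H^t_{\tau^{-1}a}\to\bigoplus_{a\to b}H_b^t$. The first
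claim follows from Lemma~\ref{lem:exact} by descending induction on $\rk a$.

It suffices to check the second claim on the trivial path at $u\in P_t$, where $t<\ell$. The
image of this path under $E$ corresponds to
\[
\sum_{w\gtrdot u}\eps(u,w)\,\partial_{u\to w}e(w,0)
=e(u,0)\,x(u,0)\sum_{w\gtrdot u}x(w,0)^{-1}=e(u,0)A_u.
\]
Here the terms in $e(\tau^{-1}u,1)$ cancel by the sign rule, and the last step
is~\eqref{eq:rec}.
\end{proof}

From now on we identify $H_a^t\otimes\KK$ with $L_a^t$. Regular labelings exist over fields
of every characteristic, so this identification also gives information over $\ZZ$.

\begin{lemma}\label{lem:thin}
For $u\in P$, the group $\HH(a,u)$ is free. The group $\HH(a,\vmax)$ is zero if $a\notin P$.
If $a\in P$, it is infinite cyclic, and every path $\delta$ in $P$ from $a$ to $\vmax$ gives
the same generator $\eps(\delta)\delta$. The dual statements hold for $\HH(\vmin,u)$. In
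particular, $m_a(u)\le1$ if $a$ or $u$ has a minuscule color.
\end{lemma}

\begin{proof}
The dimension of $H_a^t\otimes\KK$ is the same in every characteristic, so $H_a^t$ has no
torsion. For $t=\ell$, the module $L^\ell$ has basis $e(a,0)$ with $a\in P$, and
$\eps(\delta)\delta$ corresponds to $e(a,0)x(a,0)x(\vmax,0)^{-1}$. This is independent of
$\delta$, and it is a basis vector in every characteristic. The dual statements follow by
reflecting $P$, which preserves~\eqref{eq:balance} and the mesh relations. For the last
statement, apply the others to the minuscule poset of the color in question.
\end{proof}

Let $K(a)$ be the set of $k$ for which $(\tau^{-k}a,k)$ is admissible. By definition,
\begin{equation}\label{eq:basis}
L_a^t\ \text{ has basis }\ \{e(\tau^{-k}a,k): k\in K(a),\ \rk a+k\le t\le\ell-k\}.
\end{equation}
If $t=\rk a+k$ is at most $t'=\ell-k$, then the bases of $L_a^t$ and $L_a^{t'}$ are both
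indexed by $\{k'\in K(a):k'\le k\}$, and $N^{t'-t}$ matches them. Hence
$W_a^{t,t'}=ZN^{t'-t}$ is square and invertible, and Definition~\ref{def:main}(3) makes
sense.

\subsection{Proof of Theorem~\ref{thm:main} (a)}

Put $t=r-k=\rk a+k$ and $t'=\ell-k$. We identify $\pi$ and $\kappa$ in terms of the symbols.

First, \emph{$\pi$ is the coefficient of $e(v,k)$ in $L_a^t$}. Indeed, let $\gamma$ be a path
from $a$ to $u\in P_t$. The positions of $e(u,0)$ and $e(v,k)$ have the same first
coordinate, so only up steps contribute to this coefficient in $\partial_\gamma e(u,0)$.
These steps trace the path $\refl_t\gamma$, and they contribute $\eps(\refl_t\gamma)$.

Second, we claim that
\begin{equation}\label{eq:kappa}
Z^{-1}\kappa=e(v,k)\,x(v,k)f(\hat1)^{-1}\quad\text{in }L_a^{t'}.
\end{equation}
Begin with $v=\vmax$. Write $b=\tau^k\vmax=\refl_{t'}\vmax$ and
$\kappa_0=\sum_{u\in P_{t'}}\eps(\delta_u)\refl_{t'}\delta_u$. By Lemma~\ref{lem:thin}, this
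does not depend on the choice of the $\delta_u$. For $w\in P_{t'+1}$ we may therefore route
$\delta_u$ through $w$ for each $u\lessdot w$. The component of $E\kappa_0$ at $w$ is then
\[
\eps(\delta_w)\,(\refl_{t'}\delta_w)\sum_{u\in P,\ u\lessdot w}(\tau w\to u\to w).
\]
The two-step paths through vertices $u\notin P$ can be added to this sum at no cost, since
for them $\HH(b,u)\cong\HH(u,\vmax)=0$. The mesh relation now gives $E\kappa_0=0$.

Thus $Z^{-1}\kappa_0$ lies in the kernel of $N$, which is spanned by $e(\vmax,k)$. By the
first step, its coefficient is $\pi(Z^{-1}\kappa_0)=\sum_{u\in P_{t'}}A_u$. To evaluate this
sum, let $\Sigma_j(g)$ be the sum of $g(u)g(w)^{-1}$ over the covers $u\lessdot w$ of
$\widehat P$ with $\rk w=j$, where $\rk\hat1=\ell+1$. Summing~\eqref{eq:rec} over a rank
gives $\Sigma_j(g)=\Sigma_{j+1}(\rho_Bg)$; compare~\cite{GR23}. Hence
\[
\sum_{u\in P_{t'}}A_u=\Sigma_{\ell-k}(f)=\Sigma_{\ell+1}(\rho_B^{k+1}f)
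=x(\vmax,k)f(\hat1)^{-1},
\]
which proves~\eqref{eq:kappa} for $\vmax$.

For general $v$, apply $\partial_{\tau^k\delta_v}$. The second coordinate $k$ is already as
large as the box of $L^{t'}$ allows, so only down steps occur, and
\[
\partial_{\tau^k\delta_v}e(\vmax,k)
=(-1)^{k(\ell-r)}\eps(\delta_v)\,e(v,k)\,x(v,k)x(\vmax,k)^{-1}.
\]
This proves~\eqref{eq:kappa}. Since $W=ZN^{t'-t}$, we conclude that
$\pi(W^{-1}\kappa)=x(v,k)f(\hat1)^{-1}$, which is the first formula.

For the second formula, consider the sequences
\begin{equation}\label{eq:ses}
0\to H_a^{t-1}\xrightarrow{E}H_a^t\xrightarrow{\pi}\ZZ\to0,\qquad
0\to\ZZ\xrightarrow{\kappa}H_a^{t'}\xrightarrow{E}H_a^{t'+1}\to0.
\end{equation}
By~\eqref{eq:basis} and the two steps above, they are exact in every characteristic. Hence
they are exact over $\ZZ$. In $\ZZ$-bases adapted to them, $\pi(W^{-1}\kappa)$ is an entry of
$W^{-1}$, and the complementary submatrix of $W$ is $EWE$. Now $W_a^{t-1,t'+1}=ZEWEZ$. For
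commutative $\KK$, Cramer's rule therefore gives
\[
\pi(W^{-1}\kappa)=\pm\frac{\det(EWE)}{\det W}=\pm\frac{\varphi_k(a)}{\varphi_{k+1}(a)}.
\]
The sign does not depend on $\KK$ or $f$. A positive real labeling with all $A_u=1$ shows
that it is $+$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
In type $A$ every node is minuscule. By Lemma~\ref{lem:thin}, $m_a$ is the indicator function
of $R_a$, and we can choose generators of the groups $\HH(a,u)$ so that $E$ has entry $1$ for
each cover in $R_a$. Then $W=M$. By~\eqref{eq:ses}, rank $t-1$ of $R_a$ has one element fewer
than rank $t$, so each of its elements is covered by two consecutive elements. Hence the
coordinates of $\pi$ are alternately $1$ and $-1$. The same holds for $\kappa$. This gives
the formula up to a universal sign. For positive real labels, the
Lindstr\"om--Gessel--Viennot lemma shows that $(-1)^{p+q}(M^{-1})_{pq}\ge0$, so the sign is
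$+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (b)}

Replacing $f$ by $\rho_B^{k-r}f$, we may assume $k=r$. We use the standard description of the
Nakayama permutation of a Dynkin mesh category~\cite[\S6]{Ga}, \cite{BBK}:
\[
\HH(i_t,j_{t+\ell})\otimes\QQ\neq0\quad\text{if and only if}\quad j=i^*.
\]
The vertex $a=\tau^rv$ has rank $-r$, so $r$ is the least element of $K(a)$.
By~\eqref{eq:basis}, both $H_a^0=\HH(a,\vmin)$ and $H_a^{\ell-r}$ have rank $1$. It follows
that $v^*\in P$ and $H_a^{\ell-r}=\HH(a,v^*)$.

By Lemma~\ref{lem:thin} and~\eqref{eq:transfer}, the $1\times1$ matrix $W$ is an integer
multiple of $f(v^*)f(\hat0)^{-1}$. This integer is nonzero in every characteristic, so it is
$\pm1$. The same is true of $\pi$ and $\kappa$. Part (a) now gives
$x(v,r)=\pm f(\hat0)f(v^*)^{-1}f(\hat1)$, and positive real labelings show that the sign is
$+$. \qed

\subsection{Proof of positivity: reduction to seven polynomials}

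We now take generic commuting labels over $\QQ$, with $f(\hat0)=f(\hat1)=1$. Then $x(v,k)$ is
defined for all $k\in\ZZ$. By Remark~\ref{rem:nilp}, $\varphi_j(a)$ is a polynomial with
integer coefficients.

Suppose that $k\ge0$ and $\rk a+2k\le\ell$, but $k\notin K(a)$. Then both maps $E$
in~\eqref{eq:ses} are isomorphisms over $\ZZ$, so $\varphi_k(a)=\varphi_{k+1}(a)$. If instead
$\rk a+2k$ is $\ell+1$ or $\ell+2$, then the matrix defining $\varphi_k(a)$ is $ZEZ$ with $E$
unimodular, or is $Z$, so $\varphi_k(a)=1$. Telescoping Theorem~\ref{thm:main}(a), we find
that every $\varphi_j(a)$ is either $1$ or one of the polynomials
\begin{equation}\label{eq:T}
T(v,k):=\varphi_k(\tau^kv)=\prod_{n\ge0,\ \tau^{-n}v\in P}x(\tau^{-n}v,k+n),
\qquad(v,k)\text{ admissible}.
\end{equation}
In particular, these polynomials take positive values whenever all $A_u>0$.

\begin{lemma}\label{lem:cube}
Let $(v,k)$ be admissible and $a=\tau^kv$. The coefficients of $T(v,k)$ are nonnegative in
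each of the following cases:
\begin{enumerate}
\item[(i)] $v$ is the top element of its file;
\item[(ii)] at most one element of $K(a)$ is smaller than $k$;
\item[(iii)] $m_a(u)\le1$ for every $u\in P$ that is not alone in its rank.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant in $\varphi_k(a)$ has size $d=\#\{k'\in K(a):k'<k\}$. By
Remark~\ref{rem:nilp}, each monomial $\prod A_u^{n_u}$ satisfies $0\le n_u\le m_a(u)$ and
$\sum_{u\in P_t}(m_a(u)-n_u)=d$ for every rank $t$ involved. In case (i) we also have
$\sum_{u\in P_t}m_a(u)\le d+1$, by~\eqref{eq:basis}. So in all three cases each $n_u$ takes
at most two values. Every exponent vector is then a vertex of the Newton polytope, and its
monomial dominates all the others for suitable positive $A_u$. Its coefficient must be
positive.
\end{proof}

Case (iii) covers rectangles and double-tailed diamonds, by Lemma~\ref{lem:thin}. In the
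shifted staircase $\{(i,j):0\le i\le j\le n\}$ it covers the diagonal elements $v$, whose
colors are minuscule. For the other elements we fold, as in~\cite{GR15}. Extend $f$
symmetrically to $[0,n]^2$, and label $\hat0$ and $\hat1$ by $2$ and $1/2$. Then rowmotion on
the square restricts to rowmotion on the staircase. The variables of the square are
$A_{ji}=A_{ij}$ off the diagonal and $2A_{ii}$ on it. The files with $i<j$ are the same in the
two posets. By~\eqref{eq:T}, $T(v,k)$ is a positive multiple of the corresponding polynomial
of the square, specialized in this way.

For $E_7$ we use the diagram with chain $1,3,4,5,6,7$ and node $2$ joined to $4$. The colors
in each rank of $P$, read from left to right in a planar drawing, are as follows.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccccccccc}
\text{rank}&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\text{colors}&7&6&5&4&23&41&53&64&752&64&53&41&23&4&5&6&7
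\end{array}
\]
The poset of type $E_6$ is the interval $[6_1,1_{11}]$, with all ranks lowered by one.

Lemma~\ref{lem:cube} applies unless the file of $v$ has an element above $v$ and two below
it. In type $E_6$ this leaves only $v=4_6$, and~\eqref{eq:rec} at $2_7$ gives
$T(4_6,k)=T(2_7,k)T(2_7,k+1)$. In type $E_7$ it leaves $4_{11}$, $4_9$, $4_7$, $3_{10}$,
$6_9$, $5_8$, and $5_{10}$. Applying~\eqref{eq:rec} at $2_{12}$, $2_8$, and $1_{11}$ gives
\[
T(u,k)=T(w,k)\,T(w,k+1)\quad\text{for }(u,w)=(4_{11},2_{12}),\ (4_7,2_8),\ (3_{10},1_{11}).
\]
Multiplying the relations at $3_{10}$ and $3_{12}$ gives
$T(3_{10},k)T(3_{10},k+1)=T(4_9,k)T(1_{11},k+1)$, so
\[
T(4_9,k)=T(1_{11},k)\,T(1_{11},k+1)\,T(1_{11},k+2).
\]
All these factors are covered by Lemma~\ref{lem:cube}.

For the remaining three elements, condition (ii) fails only when $k\in\{4,5\}$ for $6_9$,
when $3\le k\le5$ for $5_8$, and when $2\le k\le8$ for $5_{10}$. A symmetry shortens this
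list. The array $x'(v,k)=x(v,\rk v-k)$ satisfies the same recurrence as $x$. By
Theorem~\ref{thm:main}(b), its $A$-variables are
\[
x'(v,0)\sum_{w\gtrdot v}x'(w,0)^{-1}=A_{v^*}.
\]
So $T(v,\rk v-k)$ is obtained from $T(v,k)$ by substituting $A_{u^*}$ for $A_u$. We are left
with
\begin{equation}\label{eq:seven}
T(6_9,4),\qquad T(5_8,3),\qquad T(5_8,4),\qquad T(5_{10},k)\quad(2\le k\le5).
\end{equation}

\subsection{Proof of positivity: the seven polynomials}

Write $F\preceq G$ if $G-F$ has nonnegative coefficients. For two paths between the same two
ranks of our planar drawing, let $\gamma\wedge\gamma'$ and $\gamma\vee\gamma'$ be their left
and right envelopes. Extend these operations elementwise to sets of paths. The next lemma is
a case of the multivariate Ahlswede--Daykin inequality (see~\cite{CP}). We include a short
proof.

\begin{lemma}\label{lem:AD}
For sets $\mathcal X,\mathcal Y$ of paths between the same two ranks,
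\[
\wt(\mathcal X)\wt(\mathcal Y)\preceq
\wt(\mathcal X\wedge\mathcal Y)\wt(\mathcal X\vee\mathcal Y).
\]
\end{lemma}

\begin{proof}
The product of the weights of two paths determines their two envelopes. Fix this monomial,
and let $J$ be the set of maximal intervals of ranks on which the envelopes differ. For
$I\subseteq J$, let $\gamma_I$ follow the right envelope on the intervals in $I$ and the left
envelope elsewhere. The pairs with the given monomial are the
$(\gamma_I,\gamma_{J\setminus I})$. If both $I$ and $I'$ give pairs in
$\mathcal X\times\mathcal Y$, then $I\setminus I'$ gives the pair
$(\gamma_I\wedge\gamma_{J\setminus I'},\,\gamma_{I'}\vee\gamma_{J\setminus I})$, which is
counted on the right. By the Marica--Sch\"onheim inequality~\cite{MS}, a finite family of
sets has at least as many differences as members.
\end{proof}

Let $X$, $Y$, and $-S$ be the two-step paths with colors $4,2,4$ and $4,3,4$ and $4,5,4$. The
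mesh relations give
\[
S=X+Y,\qquad X^2=Y^3=S^4=0.
\]
They also show that $S^3$ vanishes when preceded by $5\to4$ or followed by $4\to5$, and that
$S^2$ vanishes when preceded by $6\to5\to4$ or followed by $4\to5\to6$.

Mark a path with R at a given rank if it uses the rightmost element there, and with L
otherwise. Moving a path $\delta$ across a diamond whose top does not have color $4$ leaves
$\eps(\delta)\delta$ unchanged. So for a path from $4_3$ to $4_{13}$, the element
$\eps(\delta)\delta$ is, up to one global sign, the five-letter word read from the table
\[
\begin{array}{c|ccccc}
\text{rank}&4&6&8&10&12\\ \hline
\mathrm L&X&S&S&S&X\\
\mathrm R&-Y&Y&X&Y&-Y
\end{array}
\]
The last three letters give one of four \emph{tails}, where $*$ stands for either mark:
\[
\sa=S^2X\ \ (\mathrm{L{*}L}),\qquad \sbb=-S^2Y\ \ (\mathrm{LLR}),\qquad
\scc=XYX\ \ (\mathrm{R{*}L}),\qquad \sd=-XY^2\ \ (\mathrm{LRR},\ \mathrm{R{*}R}).
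\]
They satisfy
\[
\sa-\sbb=S^3,\quad \scc-\sd=XS^2,\quad S\sa=S\sbb=S^3X,\quad Y\sa=Y\scc=S\scc,\quad Y\sd=S\sd.
\]
The whole word is one of $w_0=XY\scc$, $w_1=XY\sd$, $w_2=-Y^2\scc$, and $w_3=-Y^2\sd$:
\[
\begin{array}{c|cccc}
\text{first two marks}&\sa&\sbb&\scc&\sd\\ \hline
\mathrm{L*}&w_0&w_0&w_0&w_1\\
\mathrm{RL}&w_0&w_0&w_2&w_3\\
\mathrm{RR}&w_2&w_3&w_2&w_3
\end{array}
\qquad\qquad
\begin{aligned}
w_0-w_2&=S^2\scc,\\ w_3-w_1&=S^3Y^2,\\ w_3-w_2&=Y^2S^3.
\end{aligned}
\]

For $j=1,2,3$, let $\Omega_j$ be the total weight of the paths from rank $4$ to rank $12$
with word $w_j$. Let $\Omega_L$ and $\Omega_R$ be the weights of those with word $w_0$ and
first mark L and R. Let $a_0,b_0,c_0,d_0$ be the weights of the paths from $4_7$ to rank $12$
with tails $\sa,\sbb,\scc,\sd$. Define $a_1,b_1,d_1$ in the same way for paths from $6_7$,
which never have tail $\scc$. Put $a_2=a_0+a_1$, $b_2=b_0+b_1$, and $d_2=d_0+d_1$. A path
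with tail $\sd$ keeps this tail when it is moved to the right. Lemma~\ref{lem:AD} gives
\begin{gather}
\Omega_1(\Omega_R+\Omega_2)\preceq\Omega_L\Omega_3,\label{eq:I1}\\
G:=(a_1+b_1)d_0-d_1(a_0+b_0+c_0)\succeq0,\label{eq:I2}\\
b_0c_0\preceq a_0d_0,\qquad b_2c_0\preceq a_2d_0,\qquad
b_2(a_0+c_0)\preceq a_2(b_0+d_0).\label{eq:I3}
\end{gather}
Finally, let $p,q,y,z$ be the inverses of the $A$-variables at $5_6,3_6,4_5,1_5$.

We now compute the path determinants for~\eqref{eq:seven}. The rows will be indexed by paths
that span the source of the path matrix. In the first six cases, their images lie in the span
of as many words as there are rows. The number of rows is the size of the path matrix, which
is invertible, so these words form a basis of the target over $\QQ$. We write $\doteq$ for
equality up to a nonzero constant and a Laurent monomial. Since $T(v,k)$ takes positive
values, it suffices to find an expression for it, up to $\doteq$, with nonnegative
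coefficients.

\noindent$\bullet$ $T(6_9,4)$ uses the vertex $6_1$ and ranks $4$ to $13$. The rows are the
paths to $2_4$ and $3_4$. In the target, $w_0=w_2$ and $w_1=w_3$. By~\eqref{eq:I1},
\[
T(6_9,4)\doteq\Omega_L\Omega_3-\Omega_1(\Omega_R+\Omega_2)\succeq0.
\]

\noindent$\bullet$ $T(5_8,3)$ uses $5_2$ and ranks $4$ to $14$. The rows are the paths to
$2_4$ and $3_4$. In the target, $w_1=w_2=w_3$. By~\eqref{eq:I1},
\[
T(5_8,3)\doteq\Omega_L(\Omega_2+\Omega_3)-\Omega_1\Omega_R\succeq0.
\]

\noindent$\bullet$ $T(5_8,4)$ uses $5_0$ and ranks $3$ to $13$. The rows are the arrow
$5_0\to4_1$ followed by $Y$ or by $X$. We have $Xw_0=Xw_1=Yw_2=Yw_3=0$. In the target,
$Sw_0=Sw_2$ and $Sw_1=Sw_3$, so a basis is $Yw_0=Xw_2$, $Yw_1=Xw_3$. By~\eqref{eq:I1},
\[
T(5_8,4)\doteq(\Omega_L+\Omega_R)\Omega_3-\Omega_1\Omega_2\succeq0.
\]

\noindent$\bullet$ $T(5_{10},2)$ uses $5_6$ and ranks $7$ to $15$. The rows are the arrows to
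$6_7$ and $4_7$. In the target, $\sa=\sbb$ and $\scc=\sd$. By~\eqref{eq:I2},
\[
T(5_{10},2)\doteq(a_1+b_1)(c_0+d_0)-d_1(a_0+b_0)=G+c_0(a_1+b_1+d_1)\succeq0.
\]

\noindent$\bullet$ $T(5_{10},3)$ uses $5_4$ and ranks $6$ to $14$. The rows are the paths
through $4_5$ to $3_6$ and $5_6$. In the target, $S\sa=S\sbb=0$ and $Y\sa=Y\sbb$, so a basis
is $Y\scc$, $Y\sd$. Hence
\[
T(5_{10},3)\doteq(a_0+b_0+c_0)d_2-c_0d_0\succeq0.
\]

\noindent$\bullet$ $T(5_{10},4)$ uses $5_2$ and ranks $5$ to $13$. The rows are the paths to
$4_5$ through $2_4$ and through $3_4$, and the path to $1_5$. In the target $w_1=w_3$, so a
basis is $w_0,w_2,w_3$. After subtracting a multiple of the third row from the second, we get
\begin{align*}
T(5_{10},4)&\doteq
\begin{vmatrix}
p(a_2+b_2+c_0)+q(a_0+b_0+c_0)&0&pd_2+qd_0\\
a_2+b_2&c_0&d_2\\
0&a_0+c_0&b_0+d_0
\end{vmatrix}\\
&=pc_0\big[b_0(a_2+b_2+c_0+d_2)+G\big]+q\big[b_0c_0(a_0+b_0+c_0+d_0)+(a_0+c_0)G\big].
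\end{align*}
This has nonnegative coefficients by~\eqref{eq:I2}.

\noindent$\bullet$ $T(5_{10},5)$ uses $5_0$ and ranks $4$ to $12$. The rows are the arrow
$5_0\to4_1$ followed by $Y(4_3\to3_4)$, by $Y(4_3\to2_4)$, or by $X(4_3\to3_4)$. For the
columns we use three linear functionals on the target. Extend paths to $4_{13}$, where the
third case provides the basis $Yw_0,Yw_1$. Take the coefficient of $Yw_0$ for paths ending at
$2_{12}$, and the coefficients of $Yw_0$ and $Yw_1$ for paths ending at $3_{12}$. The
resulting determinant is a constant multiple of the path determinant. Up to sign and a
monomial, it is
\begin{align*}
&\frac1q\begin{vmatrix}
a_2&b_2&0\\
p(a_2+c_0)+q(a_0+c_0)&pb_2+qb_0&pd_2+qd_0\\
ypc_0+(y+z)q(a_0+c_0)&0&ypd_2+(y+z)q(b_0+d_0)
\end{vmatrix}\\
&\qquad=ypb_0\big[a_2d_2-b_2c_0\big]+(y+z)qb_0\big[a_2(b_0+d_0)-b_2(a_0+c_0)\big]\\
&\qquad\qquad+zpb_2\big[d_1(a_0+c_0)+a_0d_0-b_0c_0\big].
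\end{align*}
By~\eqref{eq:I3}, this has nonnegative coefficients and is nonzero. So the constant is
nonzero, and the proof of Theorem~\ref{thm:pos} is complete. \qed

\begin{rem}
When all $A_u=1$, the seven expressions equal $153$, $549$, $549$, $39$, $39$, $279$, $279$.
As a check, \eqref{eq:rec} at $6_9$ and $6_{15}$ gives
$T(6_9,4)T(6_9,5)=T(7_8,4)T(5_{10},5)+T(7_{16},8)T(5_8,4)$, and indeed
$153^2=78\cdot279+3\cdot549$.
\end{rem}

\subsection{Proof of the triangle formula}

It suffices to prove Theorem~\ref{thm:triangle} for positive real labels. Replace $f(\hat1)$
by $1/2$. By induction from~\eqref{eq:rec}, this halves $x(v,k)$ for every admissible pair.
So we must now show that $x((i,j),k)=\Psi_d/\Psi_{d+1}$.

We extend the orbit to $P=[0,n]^2$ by the reflection used in~\cite{GR15}. For $v\in P$ and
$k\in\ZZ$, put $\bar v=\refl_nv$ and $\bar k=n-\rk v+k$. Set $x(v,k)=1$ on rank $n$, and
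define $x$ above rank $n$ by
\[
x(\bar v,\bar k)=x(v,k)^{-1}.
\]
This array satisfies~\eqref{eq:rec} on $P$, with both boundary labels equal to $1$. Below
rank $n$ this holds because each maximal element of $\nabla$ has two upper covers. On rank
$n$ the two sides agree term by term. Above rank $n$ it follows by symmetry. The
$A$-variables on $\nabla$ are unchanged.

The signs $\eps(u,v)\eps(\bar v,\bar u)$ have product $1$ around every diamond. Hence they
equal $\theta(u)\theta(v)$ for some $\theta:P\to\{\pm1\}$. Two consecutive elements of rank
$n$ are the middle of a diamond, so the sign rule shows that $\theta$ alternates along rank
$n$. Define a linear map $\sigma$ on $L^n$ by
\[
\sigma e(v,k)=(-1)^{k\bar k}\,\theta(v)\,x(v,k)^{-1}\,e(\bar v,\bar k).
\]
It preserves locations, and it reflects the box $[0,n]^2$. It also commutes with $\partial$.
Indeed, by~\eqref{eq:d}, both $\sigma\partial$ and $\partial\sigma$ send $e(v,k)$ to
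\[
(-1)^{k\bar k}\theta(v)\Big(\sum_{u\lessdot v}
\frac{\eps(\bar v,\bar u)}{x(v,k)}\,e(\bar u,\bar k+1)
+(-1)^{\bar k}\sum_{w\gtrdot v}\frac{\eps(\bar w,\bar v)}{x(w,k+1)}\,e(\bar w,\bar k)\Big).
\]
For $u\in P_n$ we have $\sigma e(u,0)=\theta(u)e(u,0)$, so $\sigma$ acts on $\HH(a,u)$ by
$\theta(u)$. Let $g_u$, for $u\in R_a$, be the generators chosen in the proof of
Corollary~\ref{cor:rect}. In the basis $(g_u)_{u\in Q}$ of $L_a^n$, the map $\sigma$ is
therefore diagonal with alternating signs.

Put $\mu=|Q|$. Let $e_1,\dots,e_\mu$ be the symbols spanning $L_a^n$, in order of increasing
$k$, and let $x_1,\dots,x_\mu$ be the corresponding values of $x$. Then
\[
\sigma e_c=\pm x_c^{-1}e_{\mu+1-c},\qquad x_cx_{\mu+1-c}=1.
\]
By~\eqref{eq:basis}, $e_1,\dots,e_c$ is the basis of $L_a^t$ for $t=t_0+c-1$. In particular,
the value that we want is $x_{d+1}$.

The first sequence in~\eqref{eq:ses}, together with $N=EZ$ and $\pi(e_c)=1$, shows by
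induction on $c$ that in $L_a^t$,
\[
e_1\wedge\dots\wedge e_c
=\pm\Big(\prod_{u\in R_a,\ \rk u<t}A_u^{-1}\Big)\bigwedge_{u\in R_a,\ \rk u=t}g_u.
\]
Apply $(EZ)^{n-t}$ and the Lindstr\"om--Gessel--Viennot lemma. In $L_a^n$ we obtain
\[
\omega_c:=e_1\wedge\dots\wedge e_c=\pm C\sum_{|I|=c}\psi(I)\bigwedge_{u\in I}g_u,
\qquad C=\prod_{u\in R_a\cap\nabla}A_u^{-1},
\]
with the wedge factors ordered from left to right.

Now compute $\omega_c\wedge\sigma\omega_{\mu-c}$ in both bases. In the basis $(g_u)$, the
alternating signs of $\sigma$ cancel the shuffle signs up to a global sign. Thus
\[
C^2\,\Psi_c\bigwedge_{u\in Q}g_u=\pm\,\omega_c\wedge\sigma\omega_{\mu-c}
=\pm(x_1\cdots x_{\mu-c})^{-1}\omega_\mu.
\]
Divide the case $c=d$ by the case $c=d+1$. Since the $\Psi_c$ and the $x_c$ are positive, we
get $\Psi_d/\Psi_{d+1}=x_{\mu-d}^{-1}=x_{d+1}$. \qed

\section{Connections to other works and future directions}\label{sec:future}

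In~\cite{GPT}, the labels along a file are the sizes of the Jordan blocks of a nilpotent
endomorphism. In our setting, \eqref{eq:basis} gives the Jordan decomposition of $N=EZ$ on
$\bigoplus_tH_a^t\otimes\KK$. The block sizes are now fixed, and a label instead compares the
natural generators at the two ends of a block. It would be interesting to have one
construction that specializes to both.

The proof of Theorem~\ref{thm:main} is uniform, but the proof of Theorem~\ref{thm:pos} uses
the classification. We do not have a type-independent, cancellation-free description of the
coefficients of $\varphi_j(a)$. One might hope for bases of the groups $\HH(a,u)$ in which
every family in Remark~\ref{rem:nilp} contributes nonnegatively.

The question of Musiker and Roby is now answered for all minuscule posets, which include the
vertical halves of squares, and for the horizontal halves. When $n$ is even, folding
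Theorem~\ref{thm:triangle} also handles the quarter $\{(i,j)\in\nabla:i\le j\}$: set
$A_{ji}=A_{ij}$ and double the diagonal variables. When $n$ is odd, a maximal element lies on
the diagonal and the folding fails. This quarter is dual to a root poset of type $B$, and we
have not found a formula for it. Nor have we found one for the root poset of type $H_3$, or
for general trapezoids, on which $\rho_B$ is periodic by~\cite{JL23}.

\begin{thebibliography}{GPT18}

\bibitem[BBK02]{BBK} S.~Brenner, M.~C.~R.~Butler, and A.~D.~King, \emph{Periodic algebras
which are almost Koszul}, Algebr. Represent. Theory \textbf{5} (2002), 331--367.

\bibitem[CF95]{CF} P.~J.~Cameron and D.~G.~Fon-Der-Flaass, \emph{Orbits of antichains
revisited}, European J. Combin. \textbf{16} (1995), 545--554.

\bibitem[CP23]{CP} S.~H.~Chan and I.~Pak, \emph{Multivariate correlation inequalities for
$P$-partitions}, Pacific J. Math. \textbf{323} (2023), 223--252.

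\bibitem[EP13]{EP} D.~Einstein and J.~Propp, \emph{Combinatorial, piecewise-linear, and
birational homomesy for products of two chains}, arXiv:1310.5294.

\bibitem[Ga80]{Ga} P.~Gabriel, \emph{Auslander--Reiten sequences and representation-finite
algebras}, in: Representation Theory I, Lecture Notes in Math. \textbf{831}, Springer, 1980,
1--71.

\bibitem[GPT18]{GPT} A.~Garver, R.~Patrias, and H.~Thomas, \emph{Minuscule reverse plane
partitions via quiver representations}, arXiv:1812.08345.

\bibitem[GR15]{GR15} D.~Grinberg and T.~Roby, \emph{Iterative properties of birational
rowmotion II: rectangles and triangles}, Electron. J. Combin. \textbf{22}(3) (2015), P3.40.
See also arXiv:1402.6178.

\bibitem[GR23]{GR23} D.~Grinberg and T.~Roby, \emph{Birational rowmotion on a rectangle over
a noncommutative ring}, Combinatorial Theory \textbf{3} (2023), arXiv:2208.11156.

\bibitem[JL22]{JL22} J.~Johnson and R.~I.~Liu, \emph{Birational rowmotion and the octahedron
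recurrence}, arXiv:2204.04255.

\bibitem[JL23]{JL23} J.~Johnson and R.~I.~Liu, \emph{Plane partitions and rowmotion on
rectangular and trapezoidal posets}, arXiv:2311.07133.

\bibitem[MS69]{MS} J.~Marica and J.~Sch\"onheim, \emph{Differences of sets and a problem of
Graham}, Canad. Math. Bull. \textbf{12} (1969), 635--637.

\bibitem[MR18]{MR} G.~Musiker and T.~Roby, \emph{Paths to understanding birational rowmotion
on products of two chains}, arXiv:1801.03877.

\bibitem[Ok21]{Ok} S.~Okada, \emph{Birational rowmotion and Coxeter-motion on minuscule
posets}, Electron. J. Combin. \textbf{28}(1) (2021), P1.17.

\bibitem[Pr84]{Pr} R.~A.~Proctor, \emph{Bruhat lattices, plane partition generating
functions, and minuscule representations}, European J. Combin. \textbf{5} (1984), 331--350.

\bibitem[RS13]{RS} D.~B.~Rush and X.~Shi, \emph{On orbits of order ideals of minuscule
posets}, J. Algebraic Combin. \textbf{37} (2013), 545--569.

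\end{thebibliography}

\end{document}
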